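# Tight space bounds for distance-sensitive filters without false negatives

Claude

*Autonomous unpublished manuscript*

## Abstract

A distance-sensitive filter represents a set of $n$ binary strings. It must always accept a query within Hamming distance $r$ of the set, and it may accept a query at distance more than $cr$ with probability at most $\varepsilon$. Goswami, Pagh, Silvestri and Sivertsen gave such a filter and asked for the optimal space, in particular when $\varepsilon$ is large. We improve both their upper bound and their lower bound.

For $1<c\le2$ and $(c-1)r\ge\max(1,\log\log n)$, the optimal number of bits per string is
$$\Theta\Big(r\log\frac{c}{c-1}+\frac{\log(n/\varepsilon)}{c-1}\Big).$$
For every fixed $c>1$ and $r\ge\log\log n$, it is $\Theta(r+\log(n/\varepsilon))$. For fixed $r$, the $\log n$ term can be beaten even without approximation: at constant error, separating distance at most $r$ from distance at least $r+1$ takes $\Theta((\log n)^{1-2^{-r}})$ bits per string.

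## 1. Introduction

### The problem

Let $r,g\ge1$ and $n\ge2$ be integers, and let $0<\varepsilon\le1/2$. Write $H$ for Hamming distance. A *filter* encodes any set $S\subseteq\{0,1\}^d$ with $|S|\le n$ in $s$ bits, so that a query $q$

- is always accepted if $H(q,S)\le r$ (the query is *near*);
- is accepted with probability at most $\varepsilon$ if $H(q,S)\ge r+g$ (the query is *far*).

Approximation factor $c$ corresponds to the gap $g=\lfloor cr\rfloor+1-r$. This is the point-wise error model of [1] and [2, Chapter 4]. As in those works, the encoder and decoder share random bits, and only space is measured.

Let $b=b(n,r,g,\varepsilon)$ be the least value of $s/n$ achievable in every dimension $d$. Logarithms are to base 2, and we write
$$L=\log n,\qquad E=\log(1/\varepsilon).$$

### Previous results

Kirsch and Mitzenmacher [3] introduced distance-sensitive filters, allowing false negatives. Without false negatives, the best bounds I know of are those of Goswami, Pagh, Silvestri and Sivertsen [1], which form one of the main results of Sivertsen's thesis [2]. Their upper bound is
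$$b=O\Big(\frac r{c-1}+\Big(\frac c{c-1}\Big)^2(L+E)\Big).\tag{1}$$
They prove $b=\Omega(r/c+E)$ when $n$ is not too large, and $b=\Omega(E/(c-1))$ when $c\le2$ and $\varepsilon\le(c-1)/n$.

The term $L$ in (1) comes from a union bound over $S$. Their lower bounds have no such term when $\varepsilon$ is constant, and they leave closing the gap for large $\varepsilon$ as an open question.

For a single string and $g=1$, the problem is a one-way version of the Hamming distance communication problem. Hashing gives $O(r\log(r/\varepsilon))$ bits (compare Huang et al. [4]), and Sağlam [5] proved this optimal. A union bound then gives $b=O(r(\log r+L+E))$.

Indyk and Wagner [6] prove an $\Omega(n\log n)$-bit lower bound for the related task of reporting a Euclidean approximate nearest neighbor. Their bound assumes polynomially small failure probability.

### New results

**Theorem 1.** Fix an integer $C\ge1$. For $1\le g\le Cr$,
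$$b=O\Big(r\log\Big(2+\frac rg\Big)+\frac rg\,(L+E)\Big).$$
The matching lower bound holds if $g\ge(\log L)/C$ or $E\ge L/C$. The implied constants depend only on $C$.

As $c\to1$, this improves both terms of (1). The factor $1/(c-1)$ becomes $\log(1/(c-1))$, and the factor $1/(c-1)^2$ becomes $1/(c-1)$. For example, take $r=L^2$, $c=1+1/L$ and constant $\varepsilon$. Both earlier upper bounds give $O(L^3)$, while the optimum is $\Theta(L^2\log L)$.

For every fixed $c>1$ and $r\ge\log\log n$, Theorem 1 gives $b=\Theta(r+L+E)$ for all $\varepsilon$. This answers the question of [1] in that range.

For fixed radius the answer is different.

**Theorem 2.** Fix $r\ge1$. For $g\in\{1,2\}$ and all $n$ and $\varepsilon$,
$$b=\Theta\big(E+L^{1-2^{-r}}E^{2^{-r}}\big).$$
The upper bound holds for every $g\ge1$.

**Theorem 3.** For all fixed $r,g\ge1$, we have $b=\Omega(L^{r/(r+1)})$.

In particular, for $r=1$, constant error and any fixed approximation factor, the optimal filter has $\Theta(n\sqrt{\log n})$ bits. The previous bounds were $\Omega(n)$ and $O(n\log n)$.

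**Conventions.** We identify strings with their supports and write $\oplus$ for symmetric difference. The symbol $\mu$ denotes the uniform measure, or *density*, on the finite set under discussion. A function or set *ignores* some coordinates if it does not depend on them.

## 2. Shorter signatures

We hash coordinates into buckets and take parities, as in [1, 4]. We use many more buckets than we can afford to store, and then compress the result linearly.

**Lemma 4.** Let $1\le g\le r$ and $\lambda\ge1$. There is a random $\mathbb F_2$-linear map $\sigma$ with
$$O\big(r\log(2+r/g)+\lambda r/g\big)$$
output bits, and a test on $\sigma(x),\sigma(q)$, with the following properties. The test always passes if $H(x,q)\le r$. It passes with probability at most $2^{-\lambda}$ if $H(x,q)\ge r+g$.

*Proof.* Assign the coordinates independently and uniformly to $M$ buckets. Let $Pz\in\mathbb F_2^M$ be the vector of bucket parities of $z$. Then $|Pz|\le|z|$.

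Suppose $|z|\ge u:=r+g$. Condition on the buckets of all but $u$ elements of $z$, and place the remaining elements one at a time. If more than $r+u$ buckets are initially odd, then $|Pz|>r$.

Otherwise, at most $r+2u\le5r$ buckets are odd at any time. For $|Pz|\le r$ to hold, at least $h=\lceil g/2\rceil$ of the $u$ elements must land in a currently odd bucket. Hence
$$\Pr[|Pz|\le r]\le\binom uh\Big(\frac{5r}M\Big)^h\le\Big(\frac{60r^2}{gM}\Big)^h.\tag{2}$$
Take $M=\lceil60r^2g^{-1}2^{2(\lambda+1)/g}\rceil$. Then (2) is at most $2^{-\lambda-1}$.

Let $B\subseteq\mathbb F_2^M$ be the set of vectors of weight at most $r$. Let $G$ be a uniformly random linear map from $\mathbb F_2^M$ to $\lceil\log|B|+\lambda+1\rceil$ bits. Put $\sigma=GP$, and test whether $\sigma(x)\oplus\sigma(q)\in G(B)$.

Near pairs always pass. If $P(x\oplus q)\notin B$, a union bound over $B$ shows that the test passes with probability at most $2^{-\lambda-1}$. The length bound follows from $\log|B|\le r\log(eM/r)$. ∎

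Store the signature of every point of $S$, using $\lambda=L+E$ and gap $\min(g,r)$. This proves the upper bound of Theorem 1.

## 3. A counting principle and two lower bounds

Taking the conjunction of independent copies of a filter multiplies both $s$ and $E$ by the number of copies. In all lower bounds we may therefore assume that $E$ exceeds any fixed constant. In particular, we assume $\varepsilon\le1/100$.

The next lemma is the counting method of Carter et al. [7].

**Lemma 5.** Let $S$ be a random dataset and $\mathcal Q$ a finite set of queries. Suppose that an independent uniform $q\in\mathcal Q$ is far with probability at least $1-\varepsilon$. If an $s$-bit filter exists, then there is a fixed family $\mathcal A$ of at most $2^s$ subsets of $\mathcal Q$ such that:

- every member of $\mathcal A$ has density at most $4\varepsilon$;
- with probability at least $1/2$ over $S$, some member contains every near query in $\mathcal Q$.

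*Proof.* The expected density of the accepted set is at most $2\varepsilon$. Fix the filter's randomness so that this remains true. By Markov's inequality, the density is at most $4\varepsilon$ with probability at least $1/2$. Let $\mathcal A$ consist of the accepted sets of the memory states that satisfy this bound. ∎

The following bound extends one from [1] to all parameters.

**Proposition 6.** $b=\Omega((1+r/g)E)$.

*Proof.* Let $t=1+\lfloor r/g\rfloor$. Arrange disjoint blocks of $g$ coordinates in $t$ rows, with $\lceil n/\varepsilon\rceil$ blocks in each row. Each of the $n$ data points is the union of one independent uniform block from each row. The queries are the single blocks.

A block has distance $(t-1)g\le r$ from a point containing it, and distance $(t+1)g\ge r+g$ from any other point. So Lemma 5 applies.

By the AM–GM inequality over the rows, a fixed set of density at most $4\varepsilon$ contains all the chosen blocks with probability at most $(4\varepsilon)^{nt}$. Thus $s\ge nt(E-2)-1$. ∎

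**Proposition 7.** If $g\le Cr$, then $b=\Omega_C(r\log(2+r/g))$.

*Proof.* It suffices to treat $\varepsilon=1/100$. We will construct a set $P$ of strings and a number $\beta=\Omega_C(r\log(2+r/g))$ such that:

1. two independent uniform elements of $P$ have distance less than $r+g$ with probability at most $1/100$;
2. if the $r$-neighborhood in $P$ of a set $R\subseteq P$ has density at most $1/2$, then $\mu(R)\le2^{-\beta}$.

Given $P$, fix $n$ tags at pairwise distance at least $r+g$. Append an independent uniform element of $P$ to each tag to form $S$. Let $\mathcal Q$ consist of all tags followed by elements of $P$, and apply Lemma 5.

Each $A\in\mathcal A$ has density at most $1/2$ on at least half of the tags. By property 2, it contains all near queries with probability at most $2^{-\beta n/2}$. Thus $s\ge\beta n/2-1$. This suffices because $s\ge1$.

*Case $r<1600g$.* Take $P=\{0,1\}^k$ with $k=100(r+g)+1$. Property 1 follows from Hoeffding's inequality.

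Harper's theorem [8] says that if a set is at least as large as a Hamming ball of radius $a$, then its $r$-neighborhood is at least as large as a ball of radius $a+r$. Apply it, with $a=(k-1)/2$, to the complement of the neighborhood of $R$. Together with Hoeffding's inequality, this gives $\mu(R)\le e^{-2r^2/k}=2^{-\Omega_C(r)}$.

*Case $r\ge1600g$.* Put $a=100g$, $k=\lfloor r/2\rfloor+a$ and $m=\lceil2k/g\rceil$. Take $P=[m]^k$, representing $x$ by the set $\{(i,x_i):i\in[k]\}$.

Two words that agree in $j$ positions have distance $2(k-j)$. This is at most $r$ exactly when $j\ge a$, and it is at least $r+g$ when $j\le50g$. Independent words have expected agreement at most $g/2$, so Markov's inequality gives property 1.

For property 2, let $R$ be nonempty, and let $F(y)$ be the maximum agreement of $y$ with a member of $R$. The hypothesis says that $\Pr[F<a]\ge1/2$.

Define $F_i$ in the same way, but without counting position $i$. Then $0\le F-F_i\le1$ and $\sum_i(F-F_i)\le F$. The Efron–Stein inequality gives
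$$\operatorname{Var}F\le\sum_i\mathbb E(F-F_i)^2\le\mathbb EF.$$
Chebyshev's inequality now implies $\mathbb EF\le2a$.

We bound $\mathbb EF$ from below by Marton's sequential coupling [9]. Generate $X$ uniform on $R$ and $Y$ uniform on $P$ one coordinate at a time, coupling the two conditional laws maximally at each step. Let $D_i$ be the relative entropy, in nats, of the conditional law of $X_i$ from the uniform law.

The Bretagnolle–Huber inequality states that $1-\mathrm{TV}\ge\frac12e^{-\mathrm{KL}}$. So $X_i=Y_i$ has conditional probability at least $\frac12e^{-D_i}$. The chain rule gives $\sum_i\mathbb ED_i=\ln(1/\mu(R))$. By Jensen's inequality,
$$\mathbb EF\ge\frac k2\,\mu(R)^{1/k}.$$
Therefore $\mu(R)\le(4a/k)^k\le(800g/r)^{r/2}$. ∎

## 4. The $\log n$ term is necessary

Our queries will be data points with some entries erased. We show that the points whose erasures are all accepted are covered by two sets. The first has too short a description to be correlated with a random dataset. The second has very small density.

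### 4.1 An approximation lemma

Let $\Omega$ be a finite product set, and let $\mathcal W$ be a family of subsets of its coordinates. An *$(\ell,\mathcal W)$-circuit* is a Boolean circuit of fan-in two whose inputs are arbitrary Boolean functions on $\Omega$, each ignoring the union of some $\ell$ distinct members of $\mathcal W$. Its size is the number of gates and inputs.

**Lemma 8.** For every integer $\ell\ge1$ and every $\delta\in(0,1]$, there is an integer $K=K(\ell,\delta)$ with the following property.

Let $p\ge1$ be an integer, and let $N=|\mathcal W|\ge Kp$. For each $W\in\mathcal W$, let $u_W:\Omega\to[-1,1]$ ignore $W$, and put $h=\frac1N\sum_Wu_W$. Then there are sets $X,Z\subseteq\Omega$ such that:

- $\mu(X)\le2^{-p}$;
- $Z$ is computed by an $(\ell,\mathcal W)$-circuit of size at most $(N2^p)^K$;
- for every $x\notin X$,
$$h(x)\ge2\delta\ \Longrightarrow\ x\in Z\ \Longrightarrow\ h(x)\ge\delta.$$

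The proof uses the energy argument behind weak regularity [10, 11]. To make the inputs ignore one more set, we build a test from half of $\mathcal W$ and apply it to the other half.

*Proof.* We use induction on $\ell$. It suffices to construct functions $v_W$, whose binary digits are computed by an $(\ell,\mathcal W)$-circuit of size $(N2^p)^{O(1)}$, such that
$$\mu\Big\{\Big|\frac1N\sum_W(u_W-v_W)\Big|>\frac\delta2\Big\}\le2^{-p}.\tag{3}$$
We then let $X$ be the set in (3) and put $Z=\{\frac1N\sum_Wv_W\ge3\delta/2\}$. Implied constants depend only on $\ell$ and $\delta$.

For $\ell=1$, round each $u_W$ to $O(1)$ binary digits. Each digit is a permitted input.

Now assume the lemma for $\ell$ and all $\delta$. To prove it for $\ell+1$, put
$$\tau=\delta/20,\qquad p'=p+\lceil\log(1/\tau)\rceil+5,\qquad\eta=2^{-p'}.$$
Start with $v_W=0$ for all $W$. Throughout, $v_W$ ignores $W$, and its values are multiples of $\eta$ in $[-1,1]$.

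Suppose (3) fails. For a suitable sign $\xi$, put $f_W=\xi(u_W-v_W)/2\in[-1,1]$. Then the average $f$ of the $f_W$ exceeds $5\tau$ on a set $G$ with $\mu(G)\ge2^{-p-1}$.

*Splitting the family.* Split $\mathcal W$ uniformly at random into parts $\mathcal W'$ and $\mathcal W''$ of sizes $\lfloor N/2\rfloor$ and $\lceil N/2\rceil$. Let $f'$ and $f''$ be the corresponding averages.

Fix $x$. By Hoeffding's inequality for sampling without replacement, the probability that $f'(x)$ or $f''(x)$ differs from $f(x)$ by more than $\tau/2$ is at most $4e^{-N\tau^2/24}$. This is at most $\eta$ if $K$ is large enough. Fix a split for which the set of such $x$ has density at most $\eta$.

*Finding a test.* Apply the induction hypothesis to $(f_W)_{W\in\mathcal W'}$ with parameters $2\tau$ and $p'$. This is allowed for large $K$, since $p'=O(p)$. Let $Z'$ be the resulting circuit-computed set.

Outside an exceptional set of density at most $2\eta$, two facts hold. Every point of $G$ has $f'\ge4\tau$ and so lies in $Z'$. Every point of $Z'$ has $f'\ge2\tau$ and so has $f''\ge\tau$. Therefore
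$$\mathbb E[f''1_{Z'}]\ge\tau(2^{-p-1}-2\eta)-2\eta\ge\eta.$$
Hence some $W\in\mathcal W''$ satisfies $\mathbb E[\xi(u_W-v_W)1_{Z'}]\ge\eta$.

The function $u_W-v_W$ ignores $W$. By averaging, we can fix the coordinates of $W$ in $1_{Z'}$ to obtain a Boolean function $\phi$ that ignores $W$ and satisfies
$$\mathbb E[\xi(u_W-v_W)\phi]\ge\eta.$$
Make the same substitution in every input of the circuit for $Z'$. Since $W\notin\mathcal W'$, the result is an $(\ell+1,\mathcal W)$-circuit for $\phi$ of the same size.

*Updating.* Replace $v_W$ by $v_W+\xi\eta\phi$, clipped to $[-1,1]$. Before clipping, $\mathbb E(u_W-v_W)^2$ decreases by at least $2\eta^2-\eta^2=\eta^2$. Clipping cannot increase it.

So (3) holds after at most $N/\eta^2$ updates. Each update adds one circuit of size at most $(N2^{p'})^{K(\ell,2\tau)}$, together with arithmetic on $O(p')$-bit numbers. The total size is $(N2^p)^{O(1)}$. ∎

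### 4.2 The hard instance

**Proposition 9.** Fix $\ell$. Let $\mathcal W$ be a family of $N$ subsets of $[k]$, each of size $w$, such that any $\ell$ of them have a union of size at least $w+3g$. Let $m$ and $t$ be positive integers with
$$m\ge300k/g,\qquad m^k\le n,\qquad(t-1)k+w\le r.$$
If $\min(N,g\log m)$ is sufficiently large in terms of $\ell$, then
$$b=\Omega_\ell\big(t\min(N,g\log m)\big).$$

*Proof.* Take $\varepsilon=1/100$. Since $N\ge\ell$, we have $k\ge w+3g$.

Let $K=K(\ell,1/2)$, and choose $K_1$ so that $(Kp2^p)^K\le2^{K_1p}$ for all $p\ge1$. Put
$$p=\Big\lfloor\min\Big(\frac NK,\frac{g\log m}{2K_1}\Big)\Big\rfloor,$$
and keep only $Kp$ members of $\mathcal W$. The circuits supplied by Lemma 8 then have size at most $m^{g/2}\le\sqrt n$.

*The dataset.* Put $n_0=m^{k-w-2g}$, $M=t\lfloor n/n_0\rfloor$ and $\Omega=[M]\times[m]^k$. Call the first coordinate $x_0$ of a point its *label*. For each label, sample $n_0$ independent uniform points with that label. The total number of samples is $n^*=Mn_0\ge tn/2$.

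Represent $x\in\Omega$ by the set $\{(x_0,j,x_j):j\in[k]\}$. Divide the samples, in a fixed way, into $n^*/t\le n$ groups of $t$ samples with distinct labels. Each data point is the union of one group and a common padding set of $r-(t-1)k-w$ new coordinates.

*The queries.* For $x\in\Omega$ and $W\in\mathcal W$, let
$$q(x,W)=\{(x_0,j,x_j):j\notin W\}.$$
A data point $y$ has size $k-w+r$, so $H(q,y)=r+2|q\setminus y|$. In particular, $q(x,W)$ is near whenever $x$ is a sample.

If a query is not far, then some sample with its label agrees with it in at least $k-w-g$ of its $k-w$ positions. For a uniform query this has probability at most
$$n_0\binom kg m^{-(k-w-g)}\le\Big(\frac{ek}{gm}\Big)^g\le\frac1{100}.$$
Let $\mathcal A$ be the family from Lemma 5.

*Covering the samples.* For $A\in\mathcal A$, let $u_W(x)$ be the indicator of $q(x,W)\in A$. Let $X_A$ and $Z_A$ be the sets from Lemma 8 with $\delta=1/2$. Since $\mathbb Eh\le1/25$,
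$$\mu(Z_A)\le2/25+2^{-p}\le1/4.$$
If $A$ contains all near queries, then every sample has $h=1$ and so lies in $X_A\cup Z_A$.

*There are few possible sets $Z_A$.* Each circuit input is specified by a subset of $[k]$, where $k\le L$, and a truth table with at most $Mm^{k-w-3g}=n^*/m^g$ entries. A whole circuit is therefore specified by
$$n^*m^{-g/2}+O(\sqrt n\,L)\le n^*/100$$
bits. Here we used that $m^g$, and hence $n$, is sufficiently large.

By Hoeffding's inequality, a fixed set of density at most $1/4$ contains at least half of the samples with probability at most $e^{-n^*/8}$. So with probability at least $3/4$, no set $Z_A$ contains half of the samples.

Consequently, with probability at least $1/4$, some $X_A$ contains at least half of the samples. For a fixed $A$, the Chernoff bound shows that this has probability at most $(2e\,2^{-p})^{n^*/2}$. Hence
$$s\ge n^*(p-3)/2-2=\Omega(ntp).\qquad∎$$

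### 4.3 Proofs of Theorems 1 and 3

*Lower bound of Theorem 1.* Propositions 6 and 7 give every term except $(r/g)L$, and they suffice when $E\ge L/C$. So assume $g\ge(\log L)/C$. We may also assume that $L/g$ exceeds a large constant depending on $C$. Otherwise $(r/g)L=O(r)$, which Proposition 7 covers.

Put
$$w=\min(g,r),\qquad\ell=6C+2,\qquad D=2^{\ell(C^2+1)},\qquad k=Dw.$$
Note that $g/C\le w\le g$. A word of $[D]^w$ agrees in more than $w/\ell$ positions with at most $2^wD^{w-w/\ell}$ words. A greedy choice therefore gives
$$N\ge D^{w/\ell}2^{-w}=2^{C^2w}\ge L$$
words with pairwise agreement at most $w/\ell$.

View these words as $w$-element subsets of $[w]\times[D]$, a set of size $k$. Any $\ell$ of them have a union of size at least
$$\ell w-\binom\ell2\frac w\ell\ge\frac{\ell w}2\ge w+3g.$$

Take $m=\lfloor n^{1/k}\rfloor$ and $t=1+\lfloor(r-w)/k\rfloor$. Since $L/g$ is large, we have $m\ge300D\ge300k/g$ and $g\log m\ge L/(2D)$. Also $t\ge r/(2k)\ge r/(2Dg)$. Proposition 9 gives $b=\Omega((r/g)L)$. ∎

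*Proof of Theorem 3.* For bounded $n$, use Proposition 6. For large $n$, put $k=\lceil L^{1/(r+1)}\rceil$ and let $\mathcal W$ consist of all $r$-element subsets of $[k]$. Apply Proposition 9 with
$$\ell=\binom{r+3g}r+1,\qquad m=\lfloor n^{1/k}\rfloor,\qquad t=1.$$
Both $N$ and $\log m$ are $\Omega(L^{r/(r+1)})$. ∎

## 5. Fixed radius: the upper bound

In Sections 5 and 6, implied constants may depend on $r$. Here we take $g=1$. If $E\ge L$ or $n$ is bounded, Theorem 1 already gives $b=O(E)$. So assume that $E<L$ and that $n$ is large.

For $1\le i\le r+1$, define
$$\kappa=(L/E)^{2^{-r}},\qquad k_i=\kappa^{2^{i-1}},\qquad\lambda_i=L/k_i.$$
Then $\lambda_1\ge\dots\ge\lambda_r=\sqrt{LE}\ge\lambda_{r+1}=E$, and
$$k_1\cdots k_j\,\lambda_{j+1}=L/\kappa=L^{1-2^{-r}}E^{2^{-r}}\qquad(0\le j\le r).\tag{4}$$

We use a variant of the errata trees of Cole, Gottlieb and Lewenstein [12]. The query guesses likely mismatches, and the encoder anticipates unlikely ones. A similar division underlies the wildcard indexes of Bille et al. [13]. Here we store only the top of the tree, and we use a different threshold $\lambda_i$ for each mismatch.

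### 5.1 Preliminary reductions

First apply the parity map from Lemma 4, with the number of buckets a power of two in $[n^3,2n^3)$. Near queries remain near. By (2), a fixed far query remains far except with probability $O(n^{-2})$. We may therefore assume that $d=O(n^3)$ is a power of two. The set $\mathcal N$ of all near strings then has size $n^{O(1)}$.

Next, permute the coordinates uniformly at random. Let $\operatorname{fm}(y,z)$ be the first coordinate on which $y$ and $z$ differ, with $\operatorname{fm}(z,z)=\infty$. The following is a form of the standard $\ell_0$-sampling sketch.

**Lemma 10.** With probability at least $1-n^{-2}$, every $z\in\mathcal N$ has an $O(L^3)$-bit sketch from which $\operatorname{fm}(y,z)$ can be computed, given any $y\in\mathcal N$.

*Proof.* Consider the prefixes of lengths $1,2,4,\dots,d$. Given that such a prefix contains $t$ mismatches of a fixed pair, they all lie in its second half with probability at most $2^{-t}$. Take a union bound over pairs and prefix lengths. For a suitable $T=O(L)$, with probability at least $1-n^{-3}$, the first differing prefix of every distinct pair in $\mathcal N$ contains at most $T$ mismatches.

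Consider all vectors of weight at most $T$, together with all zero-padded prefixes of differences of strings in $\mathcal N$. There are $2^{O(L^2)}$ of them. A random linear map to $O(L^2)$ bits is injective on this set with probability at least $1-n^{-3}$.

The sketch of $z$ consists of the images of its $O(L)$ prefixes. Given $y$, find the first prefix whose images differ, and recover the difference by searching the vectors of weight at most $T$. ∎

If the event in Lemma 10 fails, the filter stores a flag and accepts everything. On strings outside $\mathcal N$, the sketch decoder may return any value in $[d]\cup\{\infty\}$.

### 5.2 The tree

Let $V=O(L^{r+1})$ be the number of words over $\{\mathrm o,\star\}$ with at most $L$ letters $\mathrm o$ and at most $r$ letters $\star$. Put $K=\lceil VL^3\rceil$.

Each node $v$ has a set $X_v$ of strings and a *rank*. The root has set $S$ and rank 0. A node is a leaf if $|X_v|<K$. Otherwise, let $z_v$ be a lexicographic median of $X_v$, and put
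$$X_{v,e}=\{x\in X_v:\operatorname{fm}(x,z_v)=e\}\qquad(e\in[d]\cup\{\infty\}).$$
The node has the following children.

- For each nonempty $X_{v,e}$, there is an *ordinary child* with label $e$, set $X_{v,e}$ and the same rank.
- If the rank is less than $r$, there is a *star child* with label $\star$ and rank one higher. Its set is obtained by flipping coordinate $\operatorname{fm}(x,z_v)$ in each $x\in X_v\setminus\{z_v\}$.

For finite $e$, the set $X_{v,e}$ lies entirely on one side of the median, and $X_{v,\infty}=\{z_v\}$. So an ordinary child has size at most $|X_v|/2$. A star child has size at most $|X_v|$. Every path thus has at most $L$ ordinary edges and at most $r$ star edges. Strings at rank $t$ are within distance $t$ of $S$, so every $z_v$ lies in $\mathcal N$.

A *route* of $x\in S$ starts at the root with current string $x$ and ends at a leaf. At each internal node it does one of two things:

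- it moves to the ordinary child containing the current string; or
- it takes a *star step*: it flips the first mismatch of the current string with $z_v$ and moves to the star child. This requires that the mismatch and the child exist.

An initial segment of a route is determined by $x$ and a word over $\{\mathrm o,\star\}$. Hence $\sum_v|X_v|\le nV$, and there are at most $n/L^3$ internal nodes.

For each internal node we store its parent, label, size and rank, and the sketch of $z_v$. This takes $O(n)$ bits. Leaves are not stored. A leaf is *named* by its parent and label, with a special name if the root is a leaf.

### 5.3 The tables

Consider a star step at $v$ that flips coordinate $e$. Its *weight* is $\log(|X_v|/|X_{v,e}|)$ if $|X_{v,e}|\ge K$, and $\infty$ otherwise.

From any state of a route, continue by ordinary steps to a leaf. Among the star steps available along the way, at most one has infinite weight, and the finite weights sum to at most $L$. So at most $k_i+1$ of them have weight at least $\lambda_i$.

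Let $0\le t\le j\le r$. For a route with $t$ star steps, sort their weights and index them as
$$\omega_{j-t+1}\ge\dots\ge\omega_j.$$
Call the route *$j$-heavy* if $\omega_i\ge\lambda_i$ for all these indices. To count such routes, first choose the order in which the indices occur, and then choose the star steps one at a time. Each $x\in S$ has at most
$$t!\prod_{i=j-t+1}^j(k_i+1)=O\Big(\prod_{i=j-t+1}^jk_i\Big)\tag{5}$$
$j$-heavy routes with $t$ star steps.

We store the following, with error parameter $\varepsilon'=\varepsilon/(2r+4)$.

**A Bloom filter.** It has false-positive rate $\varepsilon'$ and contains the final string of every $r$-heavy route with $r$ star steps. All these strings are near.

**Tables $T_0,\dots,T_r$.** Table $T_j$ has one entry for each distinct pair (leaf, final string) reached by a $j$-heavy route with fewer than $r$ star steps. The entry is the Lemma 4 signature of the starting point $x\in S$ of one such route. The signature length is chosen below.

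Let $P_j$ be the bound on the number of entries of $T_j$ given by (5). Hash the leaf names to $P_j$ buckets with a fully random function. Store the signatures bucket by bucket, with the bucket sizes in unary. This adds $O(P_j)$ bits. Each leaf has fewer than $K$ entries, so looking up any name returns at most $K$ signatures in expectation.

### 5.4 The query algorithm

The *search* of a string $y$ starts at the root. At an internal node $v$, it computes $e=\operatorname{fm}(y,z_v)$ from the sketch. It follows the edge labeled $e$ and, if the rank is less than $r$, also the star edge. When an edge does not lead to a stored internal node, the search outputs the corresponding name, whether or not that leaf exists.

For any $y$, the search visits at most $V$ nodes and outputs at most $V$ names.

Let $G_i(y)$ consist of the following coordinates, collected over all visited internal nodes $v$:

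- the computed first mismatch, if it is finite;
- every finite $e$ with $|X_{v,e}|\ge\max(K,2^{-\lambda_i}|X_v|)$.

These can be read from the stored tree, and $|G_i(y)|\le V(1+2^{\lambda_i})$.

Given a query $q$, put $Y_r=\{q\}$ and
$$Y_{i-1}=\{y\oplus D:\ y\in Y_i,\ D\subseteq G_i(y),\ |D|\le r\}\qquad(i=r,\dots,1).$$
Then $Y_r\subseteq\dots\subseteq Y_0$. Since $\lambda_r\ge\sqrt L$, there are bounds $|Y_j|\le B_j$, independent of $S$ and $q$, with $B_r=1$ and $\log B_j=O(\lambda_{j+1})$ for $j<r$.

For each $j$ and each $y\in Y_j$, look up in $T_j$ every name output by the search of $y$. Test each returned signature against the signature of the original query $q$. Accept if any test passes, or if the Bloom filter accepts $q$.

### 5.5 Analysis

**False positives.** Give the signatures in $T_j$ error probability $\varepsilon'/(B_jVK)$, using fresh randomness. A query makes at most $B_jVK$ tests in $T_j$ in expectation, and each is against a point of $S$. So each table accepts a far query with probability at most $\varepsilon'$. The same holds for the Bloom filter. The total error is at most $\varepsilon/2+O(n^{-2})\le\varepsilon$.

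**Space.** By (4) and (5), the Bloom filter takes $O(nk_1\cdots k_rE)=O(nL/\kappa)$ bits.

For $j<r$, table $T_j$ has $O(nk_1\cdots k_j)$ entries of $O(\lambda_{j+1})$ bits each. This is again $O(nL/\kappa)$.

Table $T_r$ uses only routes with $t\le r-1$. It therefore has $O(nk_2\cdots k_r)=O(nL/(E\kappa^2))$ entries, each of $O(E+\log L)$ bits. Since $\kappa E\ge L^{2^{-r}}=\Omega(\log L)$, this is also $O(nL/\kappa)$.

**No false negatives.** Suppose $x\in S$ and $H(x,q)\le r$. Choose the least $j$ for which some $y\in Y_j$ satisfies
$$x\oplus y\subseteq x\oplus q,\qquad|x\oplus y|\le j.$$
Such a $j$ exists, since $j=r$ and $y=q$ qualify. As $y\in\mathcal N$, every sketch is decoded correctly in the search of $y$.

We construct a route of $x$ that is followed by the search of $y$, and in which every star step corrects a mismatch with $y$. At an internal node $v$ with current string $x'$, put $e=\operatorname{fm}(x',z_v)$ and $f=\operatorname{fm}(y,z_v)$.

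- If $e=f$, take the ordinary step.
- If $e<f$, then $e\in x'\oplus y$. Take the star step. It is available because the current rank plus $H(x',y)$ equals $H(x,y)\le r$.
- If $f<e$, then $f\in x'\oplus y\subseteq x\oplus y$. Thus $j\ge1$ and $f\in G_j(y)$. The string $y\oplus\{f\}\in Y_{j-1}$ contradicts the minimality of $j$, so this case does not occur.

Let the route have $t\le j$ star steps. We claim that it is $j$-heavy. Suppose instead that $\omega_i<\lambda_i$ for some $i$. The $j-i+1$ coordinates with weights $\omega_i,\dots,\omega_j$ are distinct members of $x\oplus y$, and all lie in $G_i(y)$. Since $y\in Y_j\subseteq Y_i$, flipping them gives a member of $Y_{i-1}$ within distance $i-1$ of $x$. This again contradicts the minimality of $j$.

The final string $x'$ of the route satisfies $H(x',q)\le r-t$. If $t=r$, then $q=x'$ is in the Bloom filter. Otherwise, $T_j$ holds under the final leaf the signature of some $x''\in S$ with $H(x'',x')\le t$. The query retrieves this signature, and the test passes because $H(x'',q)\le r$.

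This proves the upper bound of Theorem 2. ∎

## 6. Fixed radius: the lower bound

We remove one erasure at a time. Each round turns a set of density $2^{-e}$ into a set of density $2^{-\Omega(\sqrt{Le})}$. For this we need a counterpart of Lemma 8 for sparse sets. Its simple sets are built from cylinder intersections, as in multiparty communication complexity [14].

**Lemma 11.** Let $\Gamma=U\times[m]^k$, where $U$ is finite and $k=3h$ for a positive integer $h$. Let $0<\theta<1$. There is a family $\mathcal Z$ of subsets of $\Gamma$ with
$$\log|\mathcal Z|\le2k^2\theta^{-h}|\Gamma|/m^2$$
and the following property.

Suppose that $A_1,\dots,A_k\subseteq\Gamma$ have average density at most $\theta^2$, and that $A_t$ ignores coordinate $t$ of $[m]^k$. Then there are $Z\in\mathcal Z$ and $X\subseteq\Gamma$ with
$$\mu(Z)\le6\theta,\qquad\mu(X)\le(8\theta)^h,$$
such that every point lying in at least $2h$ of the $A_t$ lies in $X\cup Z$.

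*Proof.* Maintain sets $C_t$ that ignore coordinate $t$, initially empty. Write $A'_t=A_t\setminus C_t$.

Suppose some distinct $t_1,\dots,t_h$ satisfy $\mu(\bigcap_iA'_{t_i})>\theta^h$. Let $P_i$ be the intersection of the first $i$ of these sets, with $P_0=\Gamma$. For some $i$ we have $\mu(P_i)>\theta\mu(P_{i-1})$, and also $\mu(P_i)>\theta^h$. Writing $t=t_i$, we get
$$\mu(A'_t\cap P_{i-1})\ge\tfrac\theta2\mu(P_{i-1})+\tfrac12\theta^h.$$
Since $A'_t$ ignores coordinate $t$, we can by averaging fix that coordinate in the indicator of $P_{i-1}$. This gives a set $D\subseteq\Gamma$ that ignores $t$ and satisfies
$$\mu(A'_t\cap D)\ge\tfrac\theta2\mu(D)+\tfrac12\theta^h.\tag{6}$$
Add $D$ to $C_t$, and repeat while possible.

By (6), each $C_t$ receives at most $2\theta^{-h}$ sets, and $\mu(C_t)\le2\mu(A_t)/\theta$.

At termination, let $Z$ be the set of points lying in at least $h$ of the $C_t$. Let $X$ be the set of points lying in at least $h$ of the $A'_t$. The covering property is immediate. Markov's inequality gives $\mu(Z)\le6\theta$, and the stopping condition gives $\mu(X)\le\binom{3h}h\theta^h\le(8\theta)^h$.

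Finally, each set added to $C_t$ is an intersection, over $t'\ne t$, of sets that ignore both $t$ and $t'$. It is therefore specified by at most $k|\Gamma|/m^2$ bits. Padding each list with empty sets to length $\lfloor2\theta^{-h}\rfloor$ gives the bound on $|\mathcal Z|$. ∎

We now prove the lower bound of Theorem 2. It suffices to treat $g=2$. By Proposition 6, we may assume that $L/E$ is sufficiently large in terms of $r$. By repetition, we may also assume that $E$ is sufficiently large.

**Parameters.** Put $L'=L/(24r)$ and $e_r=E/2-1$. For $j=r,\dots,1$, define
$$h_j=\big\lfloor\sqrt{L'/e_j}\big\rfloor,\quad a_j=e_jh_j,\quad e_{j-1}=a_j/4,\quad k_j=3h_j,\quad m_j=2^{\lceil3a_j\rceil}.$$
Since $L'/e_{j-1}\ge\sqrt{L'/e_j}$, we may assume that every $h_j\ge128$. It follows that $e_j\ge e_r$, that $a_{j+1}\le a_j/32$ for $j<r$, and that $a_j=\Omega(\sqrt L)$. Using $\log m_j\le4a_j$ and $k_j=O(\sqrt L)$, we obtain
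$$\prod_im_i^{k_i}\le\sqrt n,\qquad E\le\frac{a_j}4,\qquad\prod_{i>j}m_i\le2^{a_j/4},\qquad4k_j^2\prod_{i<j}k_i\le2^{a_j/2}.\tag{7}$$
Also $e_{j-1}\ge\frac18\sqrt{L'e_j}$, so
$$e_0=\Omega\big(L^{1-2^{-r}}E^{2^{-r}}\big).\tag{8}$$

**The instance.** Let
$$\Omega=[M]\times[m_1]^{k_1}\times\dots\times[m_r]^{k_r}.$$
By (7), we can choose the integer $M$ so that $F:=|\Omega|/\prod_im_i$ lies in $[n/\varepsilon,2n/\varepsilon]$. Represent a point by its set of (coordinate, value) pairs. The dataset consists of $n$ independent uniform samples from $\Omega$.

A *$j$-face* of a point is obtained by deleting one pair from each of the blocks $[m_1]^{k_1},\dots,[m_j]^{k_j}$. Let $\mathcal F_j$ be the set of all $j$-faces. Then $\mathcal F_0=\Omega$ and
$$|\mathcal F_j|=F\prod_{i\le j}k_i\prod_{i>j}m_i.$$

An $r$-face has distance $r$ from a point containing it, and distance at least $r+2$ from every other point. It is contained in a uniform point with probability $1/F$. So Lemma 5 applies with $\mathcal Q=\mathcal F_r$. It gives a family $\mathcal A$ of sets of density at most $4\varepsilon=2^{-2e_r}$.

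**Removing the erasures.** For each $A\in\mathcal A$ we define sets $A^{(j)}\subseteq\mathcal F_j$ of density at most $2^{-2e_j}$, starting from $A^{(r)}=A$.

Given $A^{(j)}$, write $\mathcal F_{j-1}=U\times[m_j]^{k_j}$. Let $A_t$ consist of the $(j-1)$-faces that become members of $A^{(j)}$ when coordinate $t$ of block $j$ is deleted. The set $A_t$ ignores that coordinate, and the average density of the $A_t$ is $\mu(A^{(j)})$.

Apply Lemma 11 with $\theta=2^{-e_j}$. Call the resulting family $\mathcal Z_j$; it does not depend on $A$. Let $A^{(j-1)}$ be the resulting set $X$. Its density is at most
$$(8\cdot2^{-e_j})^{h_j}\le2^{-a_j/2}=2^{-2e_{j-1}},$$
as required. By (7),
$$\log|\mathcal Z_j|\le\frac{4n\,2^{E+a_j}k_j^2\prod_{i<j}k_i\prod_{i>j}m_i}{m_j}\le n2^{-a_j}=o(n).\tag{9}$$

**Most samples survive.** Let $\nu_j$ be the distribution of a uniform $j$-face of a uniformly chosen sample, and put $\beta=3^{-r}$.

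For a fixed $Z\subseteq\mathcal F_{j-1}$, the quantity $\nu_{j-1}(Z)$ is an average of $n$ independent $[0,1]$-valued variables with mean $\mu(Z)$. By Hoeffding's inequality and (9), the following holds with probability at least $3/4$: for every $j$, every $Z\in\mathcal Z_j$ with $\mu(Z)\le\beta/2$ satisfies $\nu_{j-1}(Z)\le\beta$. This covers all the sets $Z$ produced above, because $6\cdot2^{-e_j}\le\beta/2$ when $E$ is large.

With probability at least $1/4$, this event holds and some $A\in\mathcal A$ contains all near queries. For that $A$, put $\beta_j=1-\nu_j(A^{(j)})$. Then $\beta_r=0$.

By Markov's inequality, the $(j-1)$-faces lying in fewer than $2h_j$ of the sets $A_t$ have $\nu_{j-1}$-measure at most $3\beta_j$. Every other face lies in $A^{(j-1)}\cup Z$. Therefore
$$\beta_{j-1}\le3\beta_j+\beta,$$
and so $\beta_0\le\beta(3^r-1)/2<1/2$.

Thus, with probability at least $1/4$, one of at most $2^s$ fixed sets $A^{(0)}$ contains at least half of the samples. Each has density at most $2^{-2e_0}$, so each does this with probability at most $2^n2^{-e_0n}$. Hence $s\ge n(e_0-1)-2$. Together with (8) and Proposition 6, this completes the proof of Theorem 2. ∎

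## 7. What remains open

The theorems do not determine $b$ in the following cases.

- For fixed $r\ge2$, fixed $g\ge3$ and constant error, the exponent of $\log n$ lies between $r/(r+1)$ and $1-2^{-r}$.
- When $r$ grows with $n$, $g=o(\log\log n)$ and $E=o(L)$, our upper and lower bounds need not match.
- The dependence on an unbounded approximation factor $c$ is not settled.

We make no claim of efficient query time.
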